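\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}

\title{Grids in shallow arrangements and Voronoi diagrams\\
of flats and boxes with few orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
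\maketitle

\begin{abstract}
The Euclidean Voronoi diagram of $n$ lines in $\bR^d$ can have
$\Omega(n^{\lceil 2d/3\rceil})$ faces, even if the lines are
axis-parallel. The general upper bound is $O(n^{d+\eps})$. We prove
that the first exponent is the correct one, in every dimension,
whenever the number of directions is bounded. More generally, for
flats and rectangular boxes of dimension at most $k$ with boundedly
many orientations, the exponent is exactly
$\lfloor (k+1)(d+1)/(k+2)\rfloor$. The coordinates of the sites are
arbitrary real numbers.

The proof rests on a combinatorial theorem which turns many shallow
cells into a grid. It also shows that the shallow-cell complexity of
halfspaces, restricted to any subset of a Euclidean space, has an
integer growth exponent.
\end{abstract}

\section{Introduction}
\label{sec:intro}

It has been known since the work of Klee \cite{klee} that the Voronoi
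diagram of $n$ points in $\bR^d$ has $\Theta(n^{\lceil d/2\rceil})$
faces in the worst case. For lines, segments and flats the bisectors
are curved, and the diagram is no longer a projection of a convex
polyhedron. Sharir's theorem on lower envelopes \cite{sharir} gives the
bound $O(n^{d+\eps})$, whatever the dimension of the sites. Finding the
true order of growth is a long-standing problem
(\cite{aronov, aps, glisse}).

Aronov \cite{aronov} constructed $(d-2)$-flats whose diagram has
$\Omega(n^{d-1})$ faces. Glisse \cite{glisse} obtained
$\Omega(n^{\lceil 2d/3\rceil})$ for lines and an exponent of about
$\frac{k+1}{k+2}d$ for $k$-flats, using axis-parallel sites. He left
open whether the truth is closer to these bounds or to $n^{d+\eps}$.
On the other side, Koltun and Sharir \cite{ks} proved the bound
$O(n^{2+\eps})$ for lines in $\bR^3$ with a fixed number of
orientations, and Park and Han \cite{ph} recently treated lines in one
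ruling of a regulus. For $d\geq 4$ we know of no published improvement
on $O(n^{d+\eps})$, even for axis-parallel lines.

Here we determine the exponent for sites with a bounded number of
orientations, for all $d$ and $k$. Put
\begin{equation}
\label{eq:exponent}
e(d,k)=\left\lfloor\frac{(k+1)(d+1)}{k+2}\right\rfloor .
\end{equation}
For $n$ such sites in general position in $\bR^d$, the number of faces
is
\begin{itemize}
\item $O(n^{\lceil 2d/3\rceil+\eps})$ for lines, rays and segments,
\item $O(n^{e(d,k)+\eps})$ for flats and rectangular boxes of dimension
at most $k$,
\end{itemize}
and both exponents are sharp up to $\eps$ (Theorem \ref{thm:main}).
The sites may intersect. The problem for sites with unrestricted
orientations is not settled here; see Remark \ref{rem:open}.

The proof has two independent parts. The first shows that a diagram
with substantially more than $n^r$ faces yields a complete
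$(r+1)$-dimensional grid of balls and auxiliary sites. The second uses
convexity to bound the dimension of such a grid. The first part holds
for many families of sets. In particular it shows that the
shallow-cell complexity (\cite{cgks}) of a linear family has an integer
exponent. For shatter functions of semilinear set systems, integrality
was proved by Basit and Tran \cite{bt}.

We begin in \S\ref{sec:ex} with lines in the plane, where the ratio
$2/3$ can already be seen. Boxes, grids and coverable families are
defined in \S\ref{sec:notation}. In \S\ref{sec:main} we state the main
result and give the matching examples. The combinatorial part occupies
\S\ref{sec:grid} and the geometric part \S\ref{sec:convex}. The two are
combined in \S\ref{sec:proof}.

\section{A two-dimensional example}
\label{sec:ex}

\begin{example}
\label{ex:plane}
Consider the lines $y_1=a$ and $y_2=a$ in $\bR^2$, for $a=1,\dots,s$.
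Represent the open disc with center $y$ and radius $\lambda$ by the
point $(y,z)\in\bR^3$, where $z=|y|^2-\lambda^2$. The disc meets the
line $y_1=a$, respectively $y_2=a$, exactly when
$$
F_{1,a}=y_2^2+2ay_1-a^2-z,\quad\mbox{respectively}\quad
F_{2,a}=y_1^2+2ay_2-a^2-z,
$$
is positive. At the disc of radius $1/2$ centered at an integer point
$(g_1,g_2)$, we have $F_{j,a}>0$ if and only if $a=g_j$. Thus two
indices can be prescribed independently in a space of dimension three.
We shall call this a $2$-grid.

The functions $F_{1,a}$ are convex, and all of them become affine once
the single coordinate $y_2$ is fixed. Hence for $a\neq b$ the three
equations
\begin{equation}
\label{eq:three}
F_{1,a}=0,\qquad F_{1,b}=0,\qquad y_2=\mbox{constant}
\end{equation}
define an affine subspace.
\end{example}

In \S\ref{sec:convex} we move a large grid, in any dimension, into a
subspace of the form (\ref{eq:three}). The second and third equations
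each cost one index, while convexity lets us satisfy the first at no
cost. So three dimensions account for at most two indices. For
$k$-flats the corresponding numbers are $k+2$ and $k+1$.

\section{Basic notation}
\label{sec:notation}

\subsection{Setting}
\label{subsec:setting}

We write $[s]=\{1,\dots,s\}$. Fix $0\leq k\leq d-1$. A {\em $k$-box} is
a set
$$
B=\{y\in\bR^d\mid u_1(y)\in I_1,\dots,u_d(y)\in I_d\},
$$
where $u_1,\dots,u_d$ are orthonormal linear coordinates, the $I_a$ are
nonempty closed intervals, and $I_a$ is a single point for $a>k$. The
intervals $I_1,\dots,I_k$ may be unbounded or may be points. We call
$u=(u_1,\dots,u_k)$ an {\em orientation} of $B$. Every flat of
dimension at most $k$ is a $k$-box. The $1$-boxes are the lines, rays,
segments and points.

Let $B_1,\dots,B_n$ be $k$-boxes, called {\em sites}. For $y\in\bR^d$
let $\sigma(y)\subset[n]$ be the set of indices of the sites nearest to
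$y$. A {\em face} of the Voronoi diagram is a connected component of
one of the sets
$$
V(\sigma)=\{y\in\bR^d\mid\sigma(y)=\sigma\}.
$$
Our only general position assumption is that $|\sigma(y)|\leq\Delta$
for all $y$, where $\Delta$ is a constant. After generic translations
of the sites it holds with $\Delta=d+1$.

\subsection{Lifted functions}
\label{subsec:lift}

For a closed interval $I$, the function
$$
\varphi_I(t)=t^2-\dist(t,I)^2=\max_{\tau\in I}\,(2\tau t-\tau^2)
$$
is convex. It is affine if $I$ is a point. For an orientation $u$, let
$\cF(u)$ be the set of functions on $\bR^{d+1}=\bR^d\times\bR$ of the
form
\begin{equation}
\label{eq:F}
F(y,z)=\sum_{a=1}^k\varphi_{I_a}(u_a(y))+\ell(y,z),
\end{equation}
where $I_1,\dots,I_k$ are nonempty closed intervals and $\ell$ is any
affine function.

Represent balls by points of $\bR^{d+1}$ as in Example \ref{ex:plane}.
An open ball meets the box $B$ if and only if
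$F_B=|y|^2-\dist(y,B)^2-z$ is positive at the corresponding point. If
$B$ has orientation $u$, then $F_B\in\cF(u)$.

\subsection{Grids}

Let $\cR$ be a family of subsets of a nonempty set $X$.

\begin{definition}
An {\em $r$-grid of order $s$} for $\cR$ consists of points
$x(g)\in X$ for $g\in[s]^r$ and sets $U_{j,a}\in\cR$ for $j\in[r]$,
$a\in[s]$, such that
$$
x(g)\in U_{j,a}\iff g_j=a .
$$
The array $(U_{j,a})$ is the {\em frame}, and $U_{j,1},\dots,U_{j,s}$
form its {\em $j$-th row}. A $0$-grid is a single point. The {\em grid
rank} $\gr(\cR)$ is the supremum of those $r$ for which $r$-grids of
every order exist.
\end{definition}

Restricting $g$ to a product of subsets of $[s]$ gives a {\em subgrid}.
Grids are the finite form of Shelah's ict-patterns \cite{shelah}; for
their relation to growth rates see \cite{adhms}.

Given $R_1,\dots,R_n\in\cR$, the {\em cell} of $x\in X$ is the set
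$\{i\mid x\in R_i\}$, and its cardinality is the {\em depth} of $x$.

\subsection{Classical facts}

The {\em complexity} of a semialgebraic set or function is a bound on
the number and the degrees of the polynomials that define it. We use
the following results. In (F1)--(F3), $S$ is sufficiently large in
terms of the other parameters, and a {\em subproduct} is a product of
$r$ subsets of $[S]$, each of size $s$.

\begin{itemize}
\item[(F1)] (Product Ramsey theorem \cite{grs}.) If the products of $r$
subsets of $[S]$ of size $t$ are colored with $p$ colors, then all those
contained in some subproduct have the same color.
\item[(F2)] (Erd\H{o}s \cite{erdos}.) A subset of $[S]^r$ of density at
least $\theta>0$ contains a subproduct.
\item[(F3)] (Fishburn and Graham \cite{fg}.) A linear order on $[S]^r$
is lexicographic on some subproduct, after permuting the coordinates
and reversing some of them.
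\item[(F4)] (Cuttings \cite{chazelle, matousek}.) Given a multiset of
$m$ hyperplanes in $\bR^N$ and $0<\rho<1$, any $N$-simplex is a union
of $O(\rho^{-N})$ $N$-simplices, the interior of each being met by at
most $\rho m$ of the hyperplanes.
\item[(F5)] (See \cite{bpr}.) A semialgebraic set of bounded complexity
has boundedly many connected components. If its dimension is $i$, it
is a union of boundedly many sets of bounded complexity, each of which
projects injectively to some $i$ of the coordinates. Boundedly many such
sets have a common semialgebraic triangulation with boundedly many
simplices.
\end{itemize}

\subsection{Coverable families}

\begin{definition}
Let $A\geq 1$. The family $\cR$ is {\em $A$-coverable} if the following
holds for the uniform probability measure $\mu$ on any finite multiset
in $X$ and any $0<\rho<1/A$. There is $\cU\subset\cR$ such that
\begin{itemize}
\item $|\cU|\leq A\rho^{-A}$, and $\mu(U)\leq A\rho$ for all $U\in\cU$,
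\item if $R\in\cR$ and $\mu(R)\leq\rho$, then $R\cap\supp\mu$ is covered
by at most $A$ members of $\cU$.
\end{itemize}
\end{definition}

It is essential that the covering sets belong to $\cR$ itself. A finite
union of coverable families is coverable. The next lemma is a variant
of the container lemma for halfspaces of Braverman, Kol, Moran and
Saxena \cite{bkms}.

\begin{lemma}
\label{lem:linear}
Let $\cL$ be an $N$-dimensional vector space of real functions on $X$
containing the constants, and let $\psi$ be any real function on $X$.
The family of sets $\{\psi+\ell>0\}$, $\ell\in\cL$, is $A$-coverable,
where $A$ depends only on $N$.
\end{lemma}

\begin{proof}
Each point $x$ of the multiset defines a hyperplane
$H_x=\{\ell\mid\psi(x)+\ell(x)=0\}$ in $\cL$. Subtracting a small
positive constant from $\ell$ does not change the trace of
$\{\psi+\ell>0\}$ on $\supp\mu$. So each of the finitely many traces is
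realized by a nonempty open set of functions $\ell$. Apply (F4) to a
simplex whose interior meets all these open sets.

A trace of measure at most $\rho$ is realized by some $\ell$ which lies
on no $H_x$ and is interior to a simplex of the cutting, with vertices
$\ell_0,\dots,\ell_N$. As $\ell$ is a convex combination of the
vertices, $\{\psi+\ell>0\}$ is covered by the sets
$\{\psi+\ell_i>0\}$. If $x\in\supp\mu$ lies in $\{\psi+\ell_i>0\}$ but
not in $\{\psi+\ell>0\}$, then $H_x$ meets the interior of the simplex.
Hence $\mu\{\psi+\ell_i>0\}\leq 2\rho$. Let $\cU$ consist of the
$O(\rho^{-N})$ sets obtained from such vertices.
\end{proof}

\section{Complexity of the Voronoi diagram}
\label{sec:main}

\subsection{Main result}

Recall the exponent $e(d,k)$ from (\ref{eq:exponent}). For an integer
$r\geq 0$ we have
\begin{equation}
\label{eq:equiv}
r\leq e(d,k)\iff r+\left\lceil\frac{r}{k+1}\right\rceil\leq d+1 .
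\end{equation}

\begin{theorem}
\label{thm:main}
Let $0\leq k\leq d-1$, $\Delta\geq 1$ and $\eps>0$. There is a constant
$C=C(d,\Delta,\eps)$ such that the following hold for any $n$ $k$-boxes
in $\bR^d$ with at most $c$ orientations.
\begin{itemize}
\item[(i)] At most $Cc^\Delta n^{e(d,k)+\eps}$ sets of size at most
$\Delta$ occur as the set of all sites meeting an open ball.
\item[(ii)] If no point has more than $\Delta$ nearest sites, then the
Voronoi diagram has at most $Cc^\Delta n^{e(d,k)+\eps}$ faces.
\end{itemize}
\end{theorem}

We prove it in \S\ref{sec:proof}. The exponents for small $d$ and $k$
are as follows. The first row is the classical one for points.
$$
\begin{array}{c|cccccccc}
d  &3&4&5&6&7&8&9&10\\ \hline
k=0&2&2&3&3&4&4&5&5\\
k=1&2&3&4&4&5&6&6&7\\
k=2&3&3&4&5&6&6&7&8
\end{array}
$$

\subsection{Sharpness}

The following is Glisse's construction \cite{glisse}, arranged so as to
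cover every pair $(d,k)$.

\begin{example}
Let $r=e(d,k)$ and $m=\lceil r/(k+1)\rceil$. Then $r\geq k+1$, and
$d-r\geq m-1$ by (\ref{eq:equiv}). Choose affinely independent points
$v_1,\dots,v_m\in\bR^{d-r}$. Cover $[r]$ by subsets $K_1,\dots,K_m$ of
size $k+1$, and for $j\in[r]$ choose $i(j)$ with $j\in K_{i(j)}$. Take
numbers $t_{j,1}<\dots<t_{j,s}$ such that all the gaps
$t_{j,a+1}-t_{j,a}$ are distinct. Define $rs$ axis-parallel $k$-flats
in $\bR^r\times\bR^{d-r}$ by
$$
B_{j,a}=\{y\in\bR^r\mid y_j=t_{j,a},\ y_b=0\mbox{ for }b\notin K_{i(j)}\}
\times\{v_{i(j)}\}.
$$
With $i=i(j)$, the squared distance from $(y,w)$ to $B_{j,a}$ is
$$
(y_j-t_{j,a})^2+\Bigl(\sum_{b\notin K_i}y_b^2+|w-v_i|^2\Bigr).
$$
Given $g\in[s]^r$, put $y_j=t_{j,g_j}$. By affine independence there is
a point $w$ for which the expression in the large parentheses does not
depend on $i$. The sites nearest to $(y,w)$ are then exactly
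$B_{1,g_1},\dots,B_{r,g_r}$. So the diagram has at least
$s^r=\Omega(n^{e(d,k)})$ faces.

At any point, each $j$ contributes at most two nearest sites. Since the
gaps are distinct, for each $i$ at most one $j$ with $i(j)=i$
contributes two. Thus no point has more than $r+m\leq d+1$ nearest
sites.
\end{example}

\begin{remark}
\label{rem:open}
Theorem \ref{thm:main} gives the same exponent for $n^{o(1)}$
orientations. It says nothing new about $n$ lines with $n$ different
directions. The restriction on orientations is used in Lemma
\ref{lem:boxes}, and again in \S\ref{subsec:flat}, where the functions
in a row must become affine on the same subspaces.
\end{remark}

\section{Grids from shallow cells}
\label{sec:grid}

\subsection{The grid theorem}

\begin{theorem}
\label{thm:grid}
Suppose that $\cR$ is $A$-coverable and has no $(r+1)$-grid of order
$s$. Then any $n$ members of $\cR$ determine at most $Cn^{r+\eps}$ cells
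of depth at most $\Delta$, where $C$ depends only on
$A,r,s,\Delta$ and $\eps>0$.
\end{theorem}

Conversely, the $rs$ sets in the frame of an $r$-grid of order $s$
determine $s^r$ cells of depth $r$. Together with Lemma
\ref{lem:linear} this gives the following.

\begin{corollary}
Let $\cR$ be coverable; for instance, let $\cR$ consist of the traces
of open halfspaces on an arbitrary nonempty set $X\subset\bR^N$. For
fixed $\Delta$, the largest number of cells of depth at most $\Delta$
determined by at most $n$ members of $\cR$ is
$n^{\min(\gr(\cR),\Delta)+o(1)}$.
\end{corollary}

The grid that we construct need not use any of the $n$ given sets. Its
frame is built from covering sets, one row at a time. For the rest of
this section fix $A$, $\Delta$, a number $0<\eta<1$, and sets
$R_1,\dots,R_n\in\cR$. All constants may depend on $A,\Delta,\eta$, but
not on $n$.

\subsection{Fibers and systems}

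Let $\Omega\subset[n]^q$ be nonempty, $q\geq1$. A {\em $j$-fiber} of
$\Omega$ is a maximal subset whose elements agree outside the $j$-th
coordinate. Let $\delta(\Omega)$ be the least size of a fiber, over all
$j$, and put
$$
\kappa(\Omega)=\delta(\Omega)/|\Omega|^\eta .
$$

\begin{lemma}
\label{lem:peel}
If $\Omega$ has $t$ fibers, counted over all $j$, then it has a nonempty
subset $\Omega'$ with $\delta(\Omega')\geq|\Omega|/t$.
\end{lemma}

\begin{proof}
As long as some fiber has a positive number of remaining elements less
than $|\Omega|/t$, delete these elements. Each fiber is used at most
once, so fewer than $|\Omega|$ elements are deleted.
\end{proof}

\begin{definition}
A {\em system of type $(q,m,s)$} is a nonempty set $\Omega\subset[n]^q$
together with an $m$-grid $x_\omega$ of order $s$ for each
$\omega\in\Omega$, such that
\begin{itemize}
\item all the grids $x_\omega$ have the same frame,
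\item each point $x_\omega(g)$ lies in
$R_{\omega_1}\cap\dots\cap R_{\omega_q}$ and has depth at most $\Delta$
with respect to $R_1,\dots,R_n$.
\end{itemize}
\end{definition}

The main step trades a coordinate of $\Omega$ for a row of the frame.

\begin{proposition}
\label{prop:step}
For all $q\geq 1$, $m\geq 0$, $s\geq 2$ and $K$ there are $S$ and $K'$
with the following property. If there is a system of type $(q,m,S)$
with $\kappa\geq K'$, then there is a system of type $(q-1,m+1,s)$,
which has $\kappa\geq K$ if $q\geq 2$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:step}}

\subsubsection{Choice of constants}

Choose an integer $T\geq1$ with $A(1-\eta)^T\leq 1/2$, and put
$$
\theta_t=A^{-1}(2s^2)^{-t}\qquad(0\leq t\leq T).
$$
By (F2), choose $S$ so that every subset of $[S]^m$ of density at least
$\theta_T/2$ contains a product of $m$ sets of size $s$. Put
$$
L=S^m,\qquad s'=s2^L,\qquad\gamma=\frac{1}{8qs'T}.
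$$
Choose $0<\rho<1/A$ so small that
\begin{equation}
\label{eq:rho}
\frac{A\rho}{\theta_T}<
\Bigl(\frac{\gamma}{q}\Bigr)^T\frac{\rho^{1/2}}{8A}.
\end{equation}
Finally put $M=q2^L(A\rho^{-A})^s$ and $K'=\max(8\Delta/\rho,\,2qMK)$.

\subsubsection{Expansion}

Let $\Omega$ be the given system. As in the usual way of finding an
expanding subgraph (compare \cite{ss}), we replace $\Omega$ by a
nonempty subset on which $\kappa$ is largest. Write
$\delta=\delta(\Omega)$, so that $\delta\geq K'$. Let $P$ be the uniform
probability measure on $\Omega$. For $\Gamma\subset\Omega$, let
$\partial_j\Gamma$ be the union of the $j$-fibers of $\Omega$ that meet
$\Gamma$.

A nonempty $\Gamma$ has at most $\sum_j|\partial_j\Gamma|/\delta$
fibers. By Lemma \ref{lem:peel} it has a subset $\Gamma'$ with
\begin{equation}
\label{eq:core}
\delta(\Gamma')\geq\frac{\delta P(\Gamma)}{\sum_jP(\partial_j\Gamma)}
\geq\frac{\delta P(\Gamma)}{q}.
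\end{equation}
The maximality of $\kappa(\Omega)$ gives
$\delta(\Gamma')\leq\delta P(\Gamma)^\eta$. Therefore
\begin{equation}
\label{eq:expand}
\sum_{j=1}^qP(\partial_j\Gamma)\geq P(\Gamma)^{1-\eta}.
\end{equation}

\subsubsection{Split fibers}

Let $\mu$ be the distribution of $x_\omega(g)$, where $\omega\in\Omega$
and $g\in[S]^m$ are uniform and independent. Let $\cU$ be given by
coverability for $\mu$ and $\rho$. For $U\in\cU$ put
$$
J(\omega,U)=\{g\in[S]^m\mid x_\omega(g)\in U\},\qquad
f(\omega,U)=|J(\omega,U)|/L .
$$
The mean of $f(\cdot,U)$ is $\mu(U)\leq A\rho$. Call a fiber of
$\Omega$ {\em split} if for some $t<T$ there are elements
$\omega^1,\dots,\omega^{s'}$ of the fiber and sets
$U_1,\dots,U_{s'}\in\cU$ with
\begin{equation}
\label{eq:split}
f(\omega^a,U_a)\geq\theta_t,\qquad
f(\omega^b,U_a)<\theta_{t+1}\quad(b\neq a).
\end{equation}

\begin{lemma}
\label{lem:split}
At least half of the elements of $\Omega$ lie on a split fiber.
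\end{lemma}

\begin{proof}
Let $\Gamma_T$ be the set of elements that lie on no split fiber, and
suppose that $P(\Gamma_T)>1/2$. We define
$\Gamma_T\supset\Gamma_{T-1}\supset\dots\supset\Gamma_0$ by descending
induction. An element $\omega\in\Gamma_{t+1}$ {\em fails} on a fiber
$\Phi$ of $\Omega$ containing it if there is $U_\omega\in\cU$ with
$f(\omega,U_\omega)\geq\theta_t$ and
$$
|\{\omega'\in\Phi\cap\Gamma_{t+1}\mid
f(\omega',U_\omega)\geq\theta_{t+1}\}|<\gamma|\Phi|.
$$
Let $\Gamma_t$ consist of the elements of $\Gamma_{t+1}$ that fail on no
fiber.

Suppose that $p>0$ elements fail on $\Phi$. Join two of them,
$\omega$ and $\omega'$, if $f(\omega',U_\omega)\geq\theta_{t+1}$ or
$f(\omega,U_{\omega'})\geq\theta_{t+1}$. The set displayed above
contains $\omega$ itself, so this graph has average degree less than
$2\gamma|\Phi|-1$. By Tur\'an's theorem it has an independent set of
size at least $p/(2\gamma|\Phi|)$. An independent set of size $s'$
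would satisfy (\ref{eq:split}), and $\Phi$ is not split because it
meets $\Gamma_T$. Hence $p<2\gamma s'|\Phi|$. Summing over all fibers
and all $t$, we obtain
$$
P(\Gamma_0)\geq\tfrac12-2\gamma s'qT=\tfrac14 .
$$

The bound on depth gives $\sum_i\mu(R_i)\leq\Delta$, so
$\mu(R_i)>\rho$ for at most $\Delta/\rho$ indices $i$. Every $1$-fiber
has at least $8\Delta/\rho$ elements, with distinct first coordinates.
Thus the elements $\omega\in\Gamma_0$ with $\mu(R_{\omega_1})\leq\rho$
have measure at least $1/8$. For each of them the points of $x_\omega$
are covered by at most $A$ members of $\cU$, so
$f(\omega,U)\geq\theta_0$ for some $U\in\cU$. By pigeonhole we can fix
$U\in\cU$ such that the sets
$$
E_t=\{\omega\in\Gamma_t\mid f(\omega,U)\geq\theta_t\}
$$
satisfy $P(E_0)\geq\rho^A/(8A)$.

By the definition of $\Gamma_t$, a fiber which meets $E_t$ has at least
a fraction $\gamma$ of its elements in $E_{t+1}$. So
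$P(E_{t+1})\geq\gamma P(\partial_jE_t)$ for every $j$, and
(\ref{eq:expand}) gives
$$
P(E_{t+1})\geq\frac{\gamma}{q}P(E_t)^{1-\eta}.
$$
By the choice of $T$, it follows that $P(E_T)$ is at least the right
side of (\ref{eq:rho}). By Markov's inequality it is at most the left
side. This is a contradiction.
\end{proof}

\subsubsection{The new row}

Consider a split $j$-fiber. As $s'=s2^L$, we may renumber so that
$J(\omega^a,U_a)$ is the same set $J$ for $a=1,\dots,s$. Remove from
$J$ all the sets $J(\omega^b,U_a)$ with $a,b\in[s]$ and $a\neq b$. What
remains has density at least
$\theta_t-s^2\theta_{t+1}\geq\theta_T/2$, so it contains a product $G$
of $m$ sets of size $s$. For $g\in G$ and $a,b\in[s]$ we have
$$
x_{\omega^b}(g)\in U_a\iff a=b .
$$
Hence $(g,b)\mapsto x_{\omega^b}(g)$ is an $(m+1)$-grid of order $s$.
Its frame is the old frame restricted to $G$, followed by the row
$U_1,\dots,U_s$. Its points lie in the $q-1$ sets $R_i$ indexed by the
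coordinates that are fixed on the fiber.

Give the fiber the label $(j,G,U_1,\dots,U_s)$. There are at most $M$
labels. By Lemma \ref{lem:split}, the union $\Gamma$ of the split
fibers with some one label has $P(\Gamma)\geq 1/(2M)$. By
(\ref{eq:core}) it contains $\Gamma'$ with
$\delta(\Gamma')\geq\delta/(2qM)$. Let $\Omega'\subset[n]^{q-1}$ be
obtained from $\Gamma'$ by deleting the $j$-th coordinate. The elements
of $\Omega'$ correspond to split fibers with the same label, so the
grids just constructed make $\Omega'$ a system of type $(q-1,m+1,s)$.

If $q\geq2$ and $i\neq j$, each $i$-fiber of $\Gamma'$ maps injectively
into a fiber of $\Omega'$. Hence $\delta(\Omega')\geq\delta(\Gamma')$.
Since $|\Omega'|\leq|\Omega|$, we get
$\kappa(\Omega')\geq K'/(2qM)\geq K$. \qed

\subsection{Proof of Theorem \ref{thm:grid}}

We may assume $\eps<1$ and $s\geq2$. Put $\eta=\eps/\Delta^2$. Let
$\Omega_q$ be the set of $q$-tuples of distinct indices $\omega$ such
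that $R_{\omega_1}\cap\dots\cap R_{\omega_q}$ contains a point of depth
at most $\Delta$. Any nonempty subset of $\Omega_q$ is a system of type
$(q,0,S)$ for every $S$.

Let $r<q\leq\Delta$. Apply Proposition \ref{prop:step} $q$ times,
choosing the constants from the last application to the first. We
obtain $K_q$ such that a subset of $\Omega_q$ with $\kappa\geq K_q$
yields a $q$-grid of order $s$, and hence an $(r+1)$-grid of order $s$.
So there is no such subset. Now $\Omega_q$ has at most
$q|\Omega_{q-1}|$ fibers and at most $n^q$ elements. Lemma
\ref{lem:peel} therefore gives
$$
|\Omega_q|\leq qK_q\,n^{q\eta}\,|\Omega_{q-1}|.
$$
Also $|\Omega_q|\leq n^r$ for $q\leq r$. Hence
$|\Omega_q|=O(n^{r+\eps})$ for all $q\leq\Delta$, and the number of
cells of depth $q$ is at most $|\Omega_q|$. \qed

\section{Grids of convex functions}
\label{sec:convex}

\subsection{The dimension bound}

In this section we fix $k$ and a bound $\beta$ on complexity.

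\begin{definition}
A grid in $\bR^D$ is {\em $k$-convex} if its frame has the form
$U_{j,a}=\{F_{j,a}>0\}$ with
$$
F_{j,a}=\psi_{j,a}\circ\pi_j+\ell_{j,a}.
$$
Here $\pi_j:\bR^D\to\bR^k$ is an affine map depending only on the row,
$\psi_{j,a}:\bR^k\to\bR$ is convex and semialgebraic of complexity at
most $\beta$, and $\ell_{j,a}$ is affine.
\end{definition}

This form is preserved by restriction to an affine subspace.

\begin{theorem}
\label{thm:convex}
If $\bR^D$ contains $k$-convex $r$-grids of every order, then
$$
r+\left\lceil\frac{r}{k+1}\right\rceil\leq D .
$$
\end{theorem}

\subsection{Slicing}

One affine equation can always be imposed at the cost of one row.

\begin{lemma}
\label{lem:slice}
Let $r\geq1$. Consider an $r$-grid whose points lie in a set
$Z\subset\bR^D$, where $Z$ and the sets of the frame are semialgebraic
of bounded complexity. Let $t$ be an affine function. If the order of
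the grid is large enough in terms of $r,s,D$ and the complexity, then
for some $\tau$ there is an $(r-1)$-grid of order $s$ in
$Z\cap\{t=\tau\}$. Its frame is obtained by deleting one row and
shortening the others.
\end{lemma}

\begin{proof}
Order the indices $g$ by the values $t(x(g))$, breaking ties
arbitrarily. By (F3) we may pass to a subgrid of large order $S$ and
renumber so that $t(x(g))\leq t(x(g'))$ whenever $g_r<g'_r$. Keep only
the first $s$ indices in the rows $j<r$. For $h\in[s]^{r-1}$ put
$$
W_h=\{x\in Z\mid x\in U_{j,a}\iff h_j=a,\mbox{ for all }j<r,\ a\in[s]\}.
$$
By (F5), $t(W_h)$ is a union of at most $K$ intervals, where $K$ does
not depend on $S$. Let $\tau_b=\max_ht(x(h,b))$. For $b<S$,
$$
t(x(h,b))\leq\tau_b\leq t(x(h,b+1)),
$$
and the two outer terms lie in $t(W_h)$. So for each $h$ fewer than $K$
indices $b<S$ have $\tau_b\notin t(W_h)$. If $S>Ks^{r-1}+1$, some
$\tau_b$ lies in $t(W_h)$ for all $h$. Choose a point of each $W_h$ at
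this level.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}

We use induction on $D$. The statement is clear if $r=0$ or $D=0$, so
let $r,D\geq1$. We show that for each $s$ one of the following holds.
\begin{itemize}
\item[(a)] There is a $k$-convex $r$-grid of order $s$ in dimension
$D-1$.
\item[(b)] For some $0\leq i\leq\min(k,r-1)$ there is a $k$-convex
$(r-1-i)$-grid of order $s$ in dimension at most $D-2-i$.
\item[(c)] $r\leq k$ and $r+2\leq D$.
\end{itemize}
This suffices. One of the finitely many alternatives holds for
infinitely many $s$, and hence for all $s$. In case (a) the inequality
follows by induction, and in case (c) it is immediate. In case (b)
induction gives
$$
D\geq r+1+\left\lceil\frac{r-1-i}{k+1}\right\rceil
\geq r+\left\lceil\frac{r}{k+1}\right\rceil,
$$
because $i+1\leq k+1$.

Below, $s'$ is large in terms of $s$, the number $S$ is large in terms
of $s'$, and we start from a grid whose order is large in terms of $S$.

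\subsubsection{Preparation}

Let $o$ be the point of the grid at which every index is the last one,
and delete the last index of every row. Then $o$ lies in no remaining
set of the frame. Subtract small positive constants from the functions
$F_{j,a}$, so that $F_{j,a}(o)<0$ and
$$
F_{j,a}(x(g))>0\ \mbox{ if }a=g_j,\qquad
F_{j,a}(x(g))<0\ \mbox{ if }a\neq g_j .
$$
Choose affine functions $G_0,\dots,G_D$ such that
$\{G_0<0,\dots,G_D<0\}$ is a bounded simplex containing $o$ and all the
points $x(g)$.

Let $L_g$ be the ray from $o$ through $x(g)$. A convex function which
is negative at $o$ has at most one zero on $L_g$, and is positive beyond
it. By choosing the subtracted constants and the simplex generically we
may assume that
\begin{itemize}
\item no two of the functions $F_{j,a},G_i$ vanish at the same point of
a ray $L_g$,
\item the common zero set of any two of the $F_{j,a}$ is empty or has
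dimension at most $D-2$.
\end{itemize}
The second condition holds because a generic fiber of a semialgebraic
map $\bR^D\to\bR^2$ has this property.

\subsubsection{Moving along rays}

For each $j$ choose three indices $a_j<g_j<b_j$. The functions
$$
F_{1,a_1},F_{1,b_1},\dots,F_{r,a_r},F_{r,b_r},G_0,\dots,G_D
$$
are negative on the segment from $o$ to $x(g)$, and at least one of
them vanishes on $L_g$. Color the product of the triples by the
position in this list of the function which vanishes first. By (F1) we
may pass to a subgrid, with indices $0,1,\dots,S+1$ in each row, on
which the color is constant. From now on $g\in[S]^r$. Note that any
index $a\neq g_j$ belongs to a triple with middle element $g_j$.

Suppose that the color is $G_i$. Move each $x(g)$ along $L_g$ to the
hyperplane $G_i=0$. The functions $F_{j,g_j}$ stay positive, and all the
other $F_{j,a}$ stay negative. This is case (a).

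Otherwise, after permuting the rows and possibly reversing one of them,
the first function to vanish is always $F_{r,a_r}$. Take $a_r=0$, and
let $x'(g)$ be the zero of $F_{r,0}$ on $L_g$. Then
\begin{equation}
\label{eq:moved}
\begin{array}{ll}
F_{j,g_j}(x'(g))>0&\mbox{for all }j,\\
F_{j,a}(x'(g))<0&\mbox{for }j<r,\ a\neq g_j,\\
F_{r,b}(x'(g))<0&\mbox{for }b>g_r .
\end{array}
\end{equation}

\subsubsection{A second equation}

Keep only the indices $1,\dots,s'$ in the rows $j<r$. For
$h\in[s']^{r-1}$ put
$$
W_h=\{x\mid F_{r,0}(x)=0,\mbox{ and }F_{j,a}(x)>0\iff h_j=a
\mbox{ for }j<r,\ a\in[s']\}.
$$
By (\ref{eq:moved}) this set contains $x'(h,b)$ for all $b\in[S]$. It
has at most $K$ components, where $K$ does not depend on $S$. Call $b$
{\em new for $h$} if the component of $x'(h,b)$ contains no $x'(h,a)$
with $a<b$. At most $K$ indices are new for a given $h$. So if
$S>K(s')^{r-1}$, some $b$ is new for no $h$.

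For this $b$ and any $h$, (\ref{eq:moved}) shows that $F_{r,b}$ takes
both signs on a component of $W_h$. It therefore vanishes somewhere on
$W_h$. We obtain an $(r-1)$-grid of order $s'$ whose points lie in
$$
Z=\{F_{r,0}=F_{r,b}=0\},\qquad\dim Z\leq D-2 .
$$

\subsubsection{Return to an affine space}
\label{subsec:flat}

On each fiber of $\pi_r$ the functions $F_{r,0}$ and $F_{r,b}$ are
affine, and their linear parts do not depend on the fiber. So the
nonempty fibers of $\pi_r|_Z$ are translates of one linear subspace $N$.
Put $i=\dim\pi_r(Z)$. Then $i\leq k$ and
$$
0\leq\dim N=\dim Z-i\leq D-2-i .
$$
If $i\geq r$, we are in case (c).

Let $i\leq r-1$. By (F5), $\pi_r(Z)$ is a union of boundedly many pieces
of bounded complexity, on each of which a point is determined by $i$ of
its coordinates. By (F1) we may pass to a subgrid lying over one piece.
Apply Lemma \ref{lem:slice} to the part of $Z$ over this piece, once for
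each of the $i$ coordinates. We obtain an $(r-1-i)$-grid of order $s$
inside a single translate of $N$. This is case (b). \qed

\section{Proof of the main result}
\label{sec:proof}

For orientations $u^1,\dots,u^c$, let $\cB$ be the family of the sets
$\{F>0\}\subset\bR^{d+1}$ with $F\in\cF(u^1)\cup\dots\cup\cF(u^c)$.

\subsection{Coverability}

\begin{lemma}
\label{lem:boxes}
The family $\cB$ is $A$-coverable, where $A$ depends only on $d$ and
$c$.
\end{lemma}

\begin{proof}
It is enough to treat one orientation $u$. Let $\mu$ and a small $\rho$
be given. For each $a\in[k]$ choose a set $T_a$ of at most $1/\rho$
real numbers such that $\mu\{u_a\in J\}\leq\rho$ for every interval $J$
disjoint from $T_a$. Let $\Psi$ be the set of functions
$\sum_a\varphi_{J_a}(u_a)$, where each $J_a$ is $\{0\}$ or a closed
interval with endpoints in $T_a$. Then $|\Psi|=O(\rho^{-2k})$.

Let $F$ be as in (\ref{eq:F}), with $\mu\{F>0\}\leq\rho$. We may replace
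each $I_a$ by a compact subinterval without changing $F$ on the finite
set $\supp\mu$. Then $I_a$ is a union of at most one closed interval
with endpoints in $T_a$ and at most two {\em short} closed intervals,
whose interiors avoid $T_a$. The function $\varphi_{I_a}$ is the maximum
of the functions of these intervals. For a short interval
$[\tau_1,\tau_2]$ we have
$$
\varphi_{[\tau_1,\tau_2]}(t)\leq
\max\bigl(2\tau_1t-\tau_1^2,\ \ 2\tau_2t-\tau_2^2,\ \
(\tau_1+\tau_2)t-\tau_1\tau_2\bigr),
$$
with equality for $t\notin(\tau_1,\tau_2)$.

Replace the function of each short interval by this maximum, and expand
the sum in (\ref{eq:F}) as a maximum of sums. We obtain at most $7^k$
functions $F'=\psi+\ell'$, with $\psi\in\Psi$ and $\ell'$ affine. On
$\supp\mu$ their maximum is at least $F$, and it equals $F$ outside a
set of measure at most $2k\rho$. So the sets $\{F'>0\}$ cover
$\{F>0\}\cap\supp\mu$, and each has measure at most $(2k+1)\rho$.

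Now apply Lemma \ref{lem:linear} to each $\psi\in\Psi$, with $\cL$ the
space of affine functions and with $(2k+1)\rho$ in place of $\rho$. The
union of the resulting families lies in $\cB$ and has the required
properties.
\end{proof}

\subsection{Counting sets of sites}

We prove Theorem \ref{thm:main} (i). A set of at most $\Delta$ sites
involves at most $\Delta$ orientations. If it is cut out by a ball, it
remains so when the sites of all other orientations are deleted. At the
cost of the factor $c^\Delta$, we may therefore assume $c\leq\Delta$.

A grid of order $cs$ for $\cB$ has a subgrid of order $s$ in which each
row comes from a single $\cF(u)$. Such a subgrid is $k$-convex, with
$\beta$ depending only on $k$. By Theorem \ref{thm:convex} with $D=d+1$
and by (\ref{eq:equiv}), there is an order, depending only on $d$ and
$\Delta$, for which $\cB$ has no $(e(d,k)+1)$-grid.

The set of sites meeting an open ball is a cell of the sets
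$\{F_{B_1}>0\},\dots,\{F_{B_n}>0\}\in\cB$ (\S\ref{subsec:lift}). Lemma
\ref{lem:boxes} and Theorem \ref{thm:grid} now give (i). \qed

\subsection{Counting faces}

We prove Theorem \ref{thm:main} (ii). Each set $\sigma(y)$ is the set of
sites meeting an open ball centered at $y$, so (i) bounds the number of
such sets. For each of them, say $\tau$, use (F5) to fix a semialgebraic
triangulation of $\bR^d$ by boundedly many open simplices, on each of
which the signs of the functions
$$
\dist(\cdot,B_i)^2-\dist(\cdot,B_j)^2\qquad(i,j\in\tau)
$$
are constant.

Let $W\subset V(\sigma)$ be a face. Every $y\in\overline W$ has
$\sigma\subset\sigma(y)$. Choose $y\in\overline W$ for which
$\tau=\sigma(y)$ has the largest size. In the triangulation for $\tau$,
choose a simplex $\Sigma$ with $y\in\overline{W\cap\Sigma}$. Let
$\Sigma_0$ be the simplex containing $y$. It is a face of $\Sigma$,
possibly $\Sigma$ itself. It suffices to show that the triple
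$(\tau,\Sigma_0,\Sigma)$ determines $W$.

Let $y'\in\Sigma_0\cap\overline{W\cap\Sigma}$. The sites in $\sigma$ are
nearest to $y'$, and the sites in $\tau$ are equidistant from every
point of $\Sigma_0$. Hence $\tau\subset\sigma(y')$, and equality holds
by the choice of $y$. So on a small open neighborhood $O$ of $y'$, only
sites in $\tau$ can be nearest. Among these, the nearest ones form a
constant set on $\Sigma$, and this set is $\sigma$ because $\Sigma$
meets $W$. Thus $\Sigma\cap O\subset V(\sigma)$. We may choose $O$ so
that $\Sigma\cap O$ is connected. Since it meets $W$, we get
$\Sigma\cap O\subset W$.

It follows that $\Sigma_0\cap\overline{W\cap\Sigma}$ is open in
$\Sigma_0$. It is also closed and nonempty, so it equals $\Sigma_0$.
Hence $W$ contains all points of $\Sigma$ sufficiently close to any
given point of $\Sigma_0$. Two faces with the same triple therefore
intersect, and so they coincide. \qed

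\begin{thebibliography}{99}

\bibitem{aps}
P. K. Agarwal, J. Pach, M. Sharir,
State of the union (of geometric objects).
{\em Contemp. Math.} {\bf 453} (2008), 9--48.

\bibitem{aronov}
B. Aronov,
A lower bound on Voronoi diagram complexity.
{\em Inform. Process. Lett.} {\bf 83} (2002), 183--185.

\bibitem{adhms}
M. Aschenbrenner, A. Dolich, D. Haskell, D. Macpherson, S. Starchenko,
Vapnik--Chervonenkis density in some theories without the independence
property, I.
{\em Trans. Amer. Math. Soc.} {\bf 368} (2016), 5889--5949.

\bibitem{bt}
A. Basit, C.-M. Tran,
On the shatter function of semilinear set systems.
arXiv:2501.10032.

\bibitem{bpr}
S. Basu, R. Pollack, M.-F. Roy,
{\em Algorithms in Real Algebraic Geometry}, 2nd ed. Springer, 2006.

\bibitem{bkms}
M. Braverman, G. Kol, S. Moran, R. R. Saxena,
Convex set disjointness, distributed learning of halfspaces, and LP
feasibility. arXiv:1909.03547.

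\bibitem{cgks}
T. M. Chan, E. Grant, J. K\"onemann, M. Sharpe,
Weighted capacitated, priority, and geometric set cover via improved
quasi-uniform sampling. {\em Proc. SODA} (2012), 1576--1585.

\bibitem{chazelle}
B. Chazelle,
Cutting hyperplanes for divide-and-conquer.
{\em Discrete Comput. Geom.} {\bf 9} (1993), 145--158.

\bibitem{erdos}
P. Erd\H{o}s,
On extremal problems of graphs and generalized graphs.
{\em Israel J. Math.} {\bf 2} (1964), 183--190.

\bibitem{fg}
P. C. Fishburn, R. L. Graham,
Lexicographic Ramsey numbers.
{\em J. Combin. Theory Ser. A} {\bf 62} (1993), 280--298.

\bibitem{glisse}
M. Glisse,
Lower bound on the Voronoi diagram of lines in $\bR^d$.
arXiv:2103.17251.

\bibitem{grs}
R. L. Graham, B. L. Rothschild, J. H. Spencer,
{\em Ramsey Theory}, 2nd ed. Wiley, 1990.

\bibitem{klee}
V. Klee,
On the complexity of $d$-dimensional Voronoi diagrams.
{\em Arch. Math.} {\bf 34} (1980), 75--80.

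\bibitem{ks}
V. Koltun, M. Sharir,
3-dimensional Euclidean Voronoi diagrams of lines with a fixed number of
orientations. {\em SIAM J. Comput.} {\bf 32} (2003), 616--642.

\bibitem{matousek}
J. Matou\v{s}ek,
Cutting hyperplane arrangements.
{\em Discrete Comput. Geom.} {\bf 6} (1991), 385--406.

\bibitem{ph}
E. Park, K. Han,
Quadratic complexity of Voronoi diagrams in $\bR^3$ for lines in a
single ruling of a regulus. arXiv:2608.27114.

\bibitem{ss}
A. Shapira, B. Sudakov,
Small complete minors above the extremal edge density.
{\em Combinatorica} {\bf 35} (2015), 75--94.

\bibitem{sharir}
M. Sharir,
Almost tight upper bounds for lower envelopes in higher dimensions.
{\em Discrete Comput. Geom.} {\bf 12} (1994), 327--345.

\bibitem{shelah}
S. Shelah,
Strongly dependent theories.
{\em Israel J. Math.} {\bf 204} (2014), 1--83.

\end{thebibliography}

\end{document}
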